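\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Symmetric rank and rational points]{Stratification of secant varieties of Veronese varieties via the symmetric rank over any field of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field of characteristic $0$. A form over $K$ of border rank $s$ and large degree $d$ determines a $0$-dimensional scheme $Z$. We show that its symmetric rank over $K$ differs from an integer multiple of $d$ by an amount bounded in terms of $s$. Over the complex, real and $p$-adic numbers, this integer is the least degree of a curve with dense $K$-points that contains $Z$, up to isolated $K$-points. Over a number field the same formula is equivalent to the uniformity conjecture for rational points on curves. So is the weaker assertion that the rank is linear in $d$ up to an error bounded in terms of $s$. We also show that the growth of the symmetric rank detects whether the rational points of a projective variety are Zariski dense. In particular there are ternary forms of rank less than $4d$ over every completion of $\mathbb{Q}$ and of rank at least $d^2/8-O(d)$ over each number field.
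\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic $0$ and $\Kb$ an algebraic closure of $K$. For positive integers $m,d$ set $n_{m,d}:=\binom{m+d}{m}-1$. Let $\nu_d:\PP^m\hookrightarrow\PP^{n_{m,d}}$ be the Veronese embedding and $X_{m,d}$ its image. A $K$-point $P$ of $\PP^{n_{m,d}}$ is the class of a form $F$ of degree $d$ in $m+1$ variables with coefficients in $K$. Its \emph{symmetric rank over $K$}, written $r_K(P)$, is the least $r$ such that
\[
F=c_1L_1^d+\cdots+c_rL_r^d
\]
with $c_i\in K$ and with linear forms $L_i$ defined over $K$. Equivalently, it is the least cardinality of a set $S\subset\PP^m(K)$ with $P\in\langle\nu_d(S)\rangle$. The secant variety $\sigma_s(X_{m,d})$ is the closure of the set of points of rank at most $s$ over $\Kb$. The \emph{border rank} of $P$ is the least $s$ with $P\in\sigma_s(X_{m,d})$.

When $K=\Kb$, the ranks of the points of border rank $s$ have been listed in the following cases:
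\begin{itemize}
\item $m=1$, by Sylvester (see \cite{cs});
\item $s=2,3$, by Bernardi, Gimigliano and Id\`a \cite{bgi};
\item $s=4$, by Ballico and Bernardi \cite{bb}, whose list for $m\ge3$ and $d\ge6$ is
\[
4,\quad d-2,\quad d,\quad d+2,\quad 2d-2,\quad 2d,\quad 3d-2;
\]
\item $s=5$ and $d\ge9$, by Ballico \cite{b5}.
\end{itemize}
For large $d$ each list consists of finitely many linear functions of $d$. In \cite{bb} the coefficient of $d$ is the degree of a curve that carries the decomposition: a line, a conic, two lines or a twisted cubic. For arbitrary $s$ the complex rank is at most $4^sd$ by \cite{dgijl} and at most $s^{O(\sqrt s)}d$ by \cite{sh}. The dependence of the rank on the field is studied in \cite{r} for binary forms and in \cite{bbr} for real forms of low rank. These results suggest the following question.

\begin{question}\label{Q}
Fix $s$ and $K$. Is the rank over $K$ of a point of $\sigma_s(X_{m,d})$ linear in $d$ up to a bounded error? If so, what is the coefficient of $d$?
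\end{question}

We say that a $0$-dimensional scheme $Z\subset\PP^m$ \emph{evinces} $P$ if $P\in\langle\nu_d(Z)\rangle$ and $P\notin\langle\nu_d(Z')\rangle$ for every $Z'\subsetneq Z$. For $d\ge2s-1$ each $K$-point of $\sigma_s(X_{m,d})$ is evinced by exactly one scheme of degree at most $s$, and that scheme is defined over $K$ (Lemma \ref{scheme}). So it is enough to work with points evinced by a given $Z$.

\begin{definition}\label{delta}
A reduced curve $C\subset\PP^m$, possibly empty, is \emph{$K$-dense} if each of its irreducible components contains infinitely many $K$-points. For a $0$-dimensional scheme $Z\subset\PP^m$ defined over $K$, let $\delta_K(Z)$ be the least degree of a $K$-dense curve $C$ such that $Z$ is a subscheme of $C\cup E$ for some finite set $E\subset\PP^m(K)$.
\end{definition}

\begin{definition}\label{uniform}
The field $K$ is \emph{uniform} if for every $g$ there is an integer $N(K,g)$ such that each smooth, projective, geometrically connected curve of genus $g$ over $K$ has either infinitely many or at most $N(K,g)$ points over $K$.
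\end{definition}

Recall from \cite{p} that $K$ is \emph{large} if every curve over $K$ with a smooth $K$-point has infinitely many $K$-points. Algebraically closed fields, $\mathbb{R}$ and the $p$-adic fields are large, and large fields are uniform. For a number field the bound $N(K,1)$ exists by Merel's theorem \cite{me}. By Faltings' theorem \cite{f}, a number field is therefore uniform exactly when it satisfies the \emph{uniformity conjecture}, which asserts that the number of $K$-points of a curve of genus $g\ge2$ is bounded in terms of $K$ and $g$. Caporaso, Harris and Mazur \cite{chm} deduced this conjecture from the weak Lang conjecture.

Our main result answers Question \ref{Q}.

\begin{theorem}\label{main}
Let $Z\subset\PP^m$ denote a $0$-dimensional scheme of degree $s$ defined over $K$, let $\delta:=\delta_K(Z)$, and let $P\in\PP^{n_{m,d}}(K)$ denote a point evinced by $Z$.
\begin{itemize}
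\item[(a)] We have $\delta\le s4^{s-1}$. If $d\ge(\delta+2)(s+2\delta)$, there is an integer $e$ with $\delta_{\Kb}(Z)\le e\le\delta$ and
\begin{equation}\label{bounds}
e(d-s-2\delta)\le r_K(P)\le e(d+1)+s .
\end{equation}
\item[(b)] If $K$ is large, then (a) holds with $e=\delta$.
\item[(c)] The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is uniform.
\item[(ii)] For every $s$ there is $c=c(K,s)$ such that $|r_K(P)-\delta_K(Z)\,d|\le c$ for all $m$, $d$, $Z$ and $P$.
\item[(iii)] For every $s$ there is $c=c(K,s)$ with the following property. For each $Z\subset\PP^2$ of degree $s$ there is a real number $\varepsilon(Z)$ such that $|r_K(P)-\varepsilon(Z)\,d|\le c$ for all $d\ge2s-1$ and all $P$.
\end{itemize}
\item[(d)] If $K$ is a number field, the estimate in (ii) holds unconditionally for the schemes with $\delta_K(Z)\le4$.
\end{itemize}
\end{theorem}

The proof also describes the minimal decompositions. All but at most $s$ of their points lie on a curve of degree $e$, and the remaining ones are points of $Z$ (Proposition \ref{structure}).

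\begin{corollary}\label{finite}
For $d\ge2s-1$, the number of values taken by $r_K$ on the $K$-points of $\sigma_s(X_{m,d})$ is bounded in terms of $s$ alone.
\end{corollary}

If we replace $Z$ by a variety of positive dimension, the rational points affect the order of growth of the rank.

\begin{theorem}\label{density}
Let $Y\subset\PP^m$ be a geometrically integral variety of dimension $j\ge1$ defined over $K$. Let $\rho_d$ be the maximum of $r_K(P)$ over the $K$-points $P$ of $\langle\nu_d(Y)\rangle$. As $d\to\infty$,
\[
\rho_d=\Theta(d^{\,j})\ \text{ if $Y(K)$ is Zariski dense in $Y$},\qquad
\rho_d=\Theta(d^{\,j+1})\ \text{ otherwise}.
\]
\end{theorem}

\begin{corollary}\label{hasse}
For every $d\ge2$ there is a ternary form of degree $d$ over $\mathbb{Q}$ whose rank is at most $4d-2$ over $\mathbb{R}$ and over every $\mathbb{Q}_p$, and at least $d^2/8-O_K(d)$ over every number field $K$.
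\end{corollary}

\begin{remark}
Theorem \ref{main} leaves two matters open. It does not give the constant term, which the lists above do give for $s\le5$ and $K=\Kb$. It also does not decide whether $\delta_K(Z)$ is bounded by a polynomial in $s$, a problem closely related to the one studied in \cite{dgijl,sh}. For number fields the general formula is conditional, and part (c) shows that this cannot be avoided.
\end{remark}

The classifications in \cite{bgi,bb} rest on the fact that a short scheme imposing dependent conditions on forms of high degree has a large part on a line or a conic. Results of the same kind for other curves and for linear spaces are in \cite{ep,bgm,lu}. We use a theorem of Bigatti, Geramita and Migliore \cite{bgm}, from which the case $K=\Kb$ of Theorem \ref{main} follows fairly directly. The curve that it produces passes through many points of the decomposition, and this brings in the arithmetic of $K$.

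Section \ref{S1} attaches the scheme $Z$ to $P$ and compares it with a decomposition of $P$. Section \ref{S2} constructs $K$-dense curves through $Z$ and bounds the rank from above. Section \ref{S3} contains two lemmas on Hilbert functions. In Section \ref{S4} we describe the minimal decompositions, study a family of plane examples and prove Theorem \ref{density}. Theorem \ref{main} is proved in Section \ref{S5}.

\section{Preliminaries}\label{S1}

\begin{notation}
Schemes, irreducible components and linear spans are taken over $\Kb$. We set $R:=\Kb[x_0,\dots,x_m]$ and write $I_Y\subset R$ for the saturated ideal of a subscheme $Y\subseteq\PP^m$. Its Hilbert function is $h_Y(u):=\dim(R/I_Y)_u$.

We regard a point $P\in\PP^{n_{m,d}}$ as a non-zero linear form $\lambda$ on $R_d$, up to a scalar. Then $\nu_d(x)$ is the evaluation at $x$, and $P\in\langle\nu_d(Y)\rangle$ if and only if $\lambda$ vanishes on $(I_Y)_d$. A set $S\subset\PP^m(K)$ \emph{computes} $r_K(P)$ if $P\in\langle\nu_d(S)\rangle$ and $\sharp(S)=r_K(P)$.
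\end{notation}

We use two standard facts. A $K$-point that lies in the span of some $K$-points is a combination of them with coefficients in $K$. A $0$-dimensional scheme of degree at most $u+1$ imposes independent conditions on $R_u$.

\begin{lemma}\label{scheme}
Assume $d\ge2s-1$. Every $K$-point $P$ of $\sigma_s(X_{m,d})$ is evinced by a unique scheme of degree at most $s$, and this scheme is defined over $K$.
\end{lemma}

\begin{proof}
This is well known over $\Kb$ (see \cite{bgi,bubu}). Since $d\ge s-1$, the spans of the schemes of degree $s$ all have dimension $s-1$. The Hilbert scheme is projective, so their union is closed and contains $\sigma_s(X_{m,d})$.

If $Z_1$ and $Z_2$ have degree at most $s$, then $Z_1\cup Z_2$ imposes independent conditions on $R_d$. Hence $\langle\nu_d(Z_1)\rangle\cap\langle\nu_d(Z_2)\rangle=\langle\nu_d(Z_1\cap Z_2)\rangle$. So there is a smallest scheme of degree at most $s$ whose span contains $P$. It is Galois invariant, hence defined over $K$.
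\end{proof}

\begin{lemma}\label{apolar}
Let $Z$ be a scheme of degree $s$ that evinces $P$, and let $S$ be a finite set with $P\in\langle\nu_d(S)\rangle$. Then $(I_S)_t\subseteq(I_Z)_t$ for all $t\le d-s+1$.
\end{lemma}

\begin{proof}
View $\lambda$ as a linear form on $H^0(\OO_Z(d))$ and let $f\in(I_S)_t$. We have $\lambda(fg)=0$ for every $g\in R_{d-t}$. Since $d-t\ge s-1$, the space $R_{d-t}$ maps onto $H^0(\OO_Z(d-t))$. Hence $P\in\langle\nu_d(Z\cap\{f=0\})\rangle$. As $Z$ evinces $P$, the form $f$ vanishes on $Z$.
\end{proof}

\section{Useful curves}\label{S2}

We first show that $\delta_K(Z)$ is bounded in terms of $\deg(Z)$.

\begin{proposition}\label{exist}
If $Z\subset\PP^m$ has degree $s$ and is defined over $K$, then $\delta_K(Z)\le s4^{s-1}$.
\end{proposition}

\begin{proof}
If $s=1$, then $\delta_K(Z)=0$. Assume $s\ge2$. The span of $Z$ is defined over $K$ and has dimension $n$ with $1\le n\le s-1$. Remove from it a $K$-hyperplane that misses $Z$, so that $Z\subset\mathbb{A}^n$.

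The \'etale $K$-algebra of $Z_{red}$ has the form $K[\tau]/(q)$, with $q$ separable and $\deg q\le s$. Choose $\gamma\in K[\tau]^n$, with entries of degree less than $\deg q$, that induces the embedding $Z_{red}\subset\mathbb{A}^n$. For $v\in K^n\setminus\{0\}$ let $\Gamma_v$ be the closure of the image of the non-constant map $\tau\mapsto\gamma(\tau)+q(\tau)v$. It is a $K$-dense curve of degree at most $s$.

Set $M:=\binom{n+s-1}{n}\le4^{s-1}$. Choose non-zero $v_1,\dots,v_M\in K^n$ such that no non-zero polynomial of degree at most $s-1$ vanishes at all of them. Let $f$ be a polynomial vanishing on $\Gamma_{v_1}\cup\cdots\cup\Gamma_{v_M}$. By Taylor's formula,
\[
f(\gamma+qv)\equiv\sum_{|\alpha|\le s-1}\frac{q^{|\alpha|}\,(\partial^\alpha f)(\gamma)}{\alpha!}\,v^\alpha \pmod{q^s}.
\]
The right-hand side is a polynomial in $v$ of degree at most $s-1$ with coefficients in $\Kb[\tau]/(q^s)$, and it vanishes at $v_1,\dots,v_M$. So all its coefficients are zero, and $q$ divides $(\partial^\alpha f)(\gamma)$ for $|\alpha|\le s-1$. Thus $f$ vanishes to order at least $s$ at each point of $Z_{red}$, and therefore $f$ vanishes on $Z$. Hence $Z\subset\Gamma_{v_1}\cup\cdots\cup\Gamma_{v_M}$.
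\end{proof}

By B\'ezout's theorem, a form of degree $d$ that vanishes at $ed+1$ points of an irreducible curve of degree $e$ vanishes on that curve. Summing over components, every reduced curve $C$ satisfies
\begin{equation}\label{hC}
h_C(d)\le\deg(C)\,(d+1).
\end{equation}

\begin{proposition}\label{upper}
Let $Z$ have degree $s$ and be defined over $K$. Every $K$-point $P$ of $\langle\nu_d(Z)\rangle$ satisfies $r_K(P)\le\delta_K(Z)(d+1)+s$.
\end{proposition}

\begin{proof}
Take $C$ and $E$ as in Definition \ref{delta}, with $\deg(C)=\delta_K(Z)$. We may assume $E\subseteq Z_{red}$. The $K$-points of $C\cup E$ are Zariski dense in it, so their images span $\langle\nu_d(C\cup E)\rangle$, which contains $P$. A basis chosen among them has at most $h_C(d)+s$ elements. Now use \eqref{hC}.
\end{proof}

\begin{lemma}\label{points}
Let $\Gamma\subset\PP^m$ be an irreducible curve of degree at most $e$, with normalization $\widetilde\Gamma$.
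\begin{itemize}
\item[(i)] If $\Gamma$ contains more than $e^2$ points of $\PP^m(K)$, then it is defined over $K$ and has a smooth $K$-point.
\item[(ii)] The genus of $\widetilde\Gamma$ is at most $\binom{e-1}{2}$. If $\Gamma$ is defined over $K$, then $\Gamma(K)$ and $\widetilde\Gamma(K)$ are either both infinite, or both finite with cardinalities differing by at most $e^2$.
\end{itemize}
\end{lemma}

\begin{proof}
A birational projection to a plane shows that the arithmetic genus of $\Gamma$ is at most $\binom{e-1}{2}$. So $\Gamma$ has at most $\binom{e-1}{2}$ singular points, and at most $2\binom{e-1}{2}$ points of $\widetilde\Gamma$ lie over them. This gives (ii).

In (i), each Galois conjugate of $\Gamma$ meets $\Gamma$ in more than $e^2$ points, so it equals $\Gamma$. Hence $\Gamma$ is defined over $K$. It has more $K$-points than singular points.
\end{proof}

\begin{remark}
The dependence of $\delta_K(Z)$ on $K$ is visible on $\sigma_4(X_{3,d})$. Let $Z$ be the divisor $(\tau^2+1)^2=0$ on the real twisted cubic $\tau\mapsto(1:\tau:\tau^2:\tau^3)$. It spans $\PP^3$ and lies on two conjugate tangent lines, so $\delta_{\mathbb C}(Z)=2$. It does not lie on a conic. It does not lie on two real lines either, because only one real line meets its support. So $\delta_{\mathbb R}(Z)=3$. The real points evinced by $Z$ have complex rank $2d$ by \cite{bb}, and real rank $3d+O(1)$ by Theorem \ref{main}.
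\end{remark}

\section{Lemmas}\label{S3}

\begin{notation}
In this section $S\subset\PP^m$ is a non-empty finite set, and $a(u):=h_S(u)-h_S(u-1)$. Thus $\sum_u a(u)=\sharp(S)$. If $\ell$ is a linear form that vanishes at no point of $S$, then $a$ is the Hilbert function of $R/(I_S,\ell)$.
\end{notation}

We use the following special cases of theorems of Macaulay and Gotzmann (see \cite{go,gr}). Let $H$ be the Hilbert function of the quotient of a polynomial ring by a homogeneous ideal $J$.
\begin{itemize}
\item[(M)] If $H(u)\le u$, then $H(u+1)\le H(u)$. Hence $H$ is non-increasing from $u$ on.
\item[(G1)] If $J$ is generated in degrees at most $t$ and $H(t)=H(t+1)\le t$, then $H(u)=H(t)$ for all $u\ge t$, and $J$ is $t$-regular.
\item[(G2)] The ideal of a subscheme with Hilbert polynomial $eu+\chi$ is $\bigl(\binom e2+\chi\bigr)$-regular.
\end{itemize}
A reduced curve $C$ of degree $e$ has $\chi(\OO_C)\le h^0(\OO_C)\le e$. By (G2), its ideal is generated in degrees at most $e^2$.

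\begin{lemma}\label{count}
If $k\ge0$ and $a(u)\ge k$, then $\sharp(S)\ge k(u+2-k)$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Let $k-1\le v\le u$. If $a(v)\le k-1$, then (M) gives $a(u)\le k-1$, which is false. So $a(v)\ge k$ for all these $v$.
\end{proof}

The next lemma is the part of \cite[Theorem 3.6]{bgm} that we need, with a count of points added. We include a proof for the reader's convenience.

\begin{lemma}\label{plateau}
Assume $t\ge1$ and $a(t)=a(t+1)=e$ with $e^2\le t$. Then there is a reduced curve $C$ of degree $e$, empty if $e=0$, with the following properties.
\begin{itemize}
\item[(i)] The scheme $V$ defined by $(I_S)_t$ is the reduced scheme $C\cup S$.
\item[(ii)] The map $R_u\to H^0(\OO_V(u))$ is surjective for all $u\ge t$.
\item[(iii)] Each irreducible component of $C$ contains at least $t+2-e$ points of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by the elements of $I_S$ of degree at most $t$. It defines $V$. Let $\overline J$ be its image in $\overline R:=R/(\ell)$.

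\quad (a) The Hilbert function of $\overline R/\overline J$ equals $e$ in degree $t$ and is at least $a(t+1)=e$ in degree $t+1$. By (M) and (G1), it equals $e$ in every degree $u\ge t$, and $\overline J$ is $t$-regular.

\quad (b) We claim that $(J:\ell)=J$. Choose generators of $J$ of degree at most $t$. By (a), the module of relations among their images in $\overline J$ is generated in degrees at most $t+1$. This module maps onto the kernel of $J/\ell J\to\overline J$, which is isomorphic to $((J:\ell)/J)(-1)$. So $(J:\ell)/J$ is generated in degrees at most $t$. If $\deg f\le t$ and $\ell f\in J$, then $f$ vanishes on $S$, so $f\in J$. This proves the claim.

It follows that $J$ is saturated and $t$-regular, and that the Hilbert polynomial of $V$ is $eu$ plus a constant. This gives (ii). Moreover $H^0(\OO_V(t))=(R/J)_t=(R/I_S)_t$. Hence
\begin{equation}\label{inj}
\text{a section of $\OO_V(t)$ that vanishes at all points of $S$ is zero.}
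\end{equation}

\quad (c) Write $V=V'\sqcup E$, where $E$ is the union of the $0$-dimensional connected components. By \eqref{inj}, $E$ is reduced and contained in $S$. The scheme $C:=V'_{red}$ is a reduced curve of degree at most $e$, possibly empty.

Let $g\in(I_C)_t$. The section equal to $g$ on $V'$ and to $0$ on $E$ vanishes at all points of $S$. By \eqref{inj}, $g$ vanishes on $V'$. Since $e^2\le t$, these forms $g$ define $C$ as a scheme. So $V'=C$ and $\deg(C)=e$, which proves (i).

\quad (d) Let $\Gamma$ be a component of $C$, and fix $x\in\Gamma\setminus S$ that lies on no other component. A variety of degree $k$ is cut out as a set by forms of degree $k$. So some form of degree $e-1$ vanishes on the other components of $C$ and not at $x$.

Suppose $\sharp(S\cap\Gamma)\le t+1-e$. Multiplying this form by suitable linear forms, we get $g\in R_t$ that vanishes on $S\cap C$ and not at $x$. The section equal to $g$ on $C$ and to $0$ on $E$ then contradicts \eqref{inj}. This proves (iii).
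\end{proof}

\section{Preliminaries of the proof of the main theorem}\label{S4}

\subsection{Minimal decompositions}

\begin{proposition}\label{structure}
Let $Z\subset\PP^m$ have degree $s$ and be defined over $K$. Set $\delta:=\delta_K(Z)$ and assume $d\ge(\delta+2)(s+2\delta)$. Let $P$ be a $K$-point evinced by $Z$ and let $S$ compute $r_K(P)$. Then there is a reduced curve $C$, possibly empty, of degree $e\le\delta$ such that:
\begin{itemize}
\item[(i)] $Z$ is a subscheme of $C\cup S$, and $S\setminus C\subseteq Z_{red}$;
\item[(ii)] each irreducible component of $C$ contains at least $d-s-2\delta$ points of $S$, is defined over $K$ and has a smooth $K$-point;
\item[(iii)] $e(d-s-2\delta)\le\sharp(S)\le e(d+1)+s$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $u_0:=d-s+1-\delta$. The assumption on $d$ gives
\begin{equation}\label{big}
u_0>d-s-2\delta\ge(\delta+1)(s+2\delta)>\delta^2 .
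\end{equation}

We first check that $a(u_0)\le\delta$. Otherwise Lemma \ref{count} gives
\[
\sharp(S)\ge(\delta+1)(d-s-2\delta+2).
\]
The right-hand side exceeds $\delta(d+1)+s$ by $d-(\delta+1)(s+2\delta)-s+\delta+2$, which is positive. This contradicts Proposition \ref{upper}.

By (M), the $\delta+2$ integers $a(u_0),\dots,a(u_0+\delta+1)$ form a non-increasing sequence in $[0,\delta]$. So there is $t$ with
\[
u_0\le t\le d-s+1\qquad\text{and}\qquad a(t)=a(t+1)=:e\le\delta .
\]
By \eqref{big} we may apply Lemma \ref{plateau}. Let $C$ be the curve that it gives, and $V=C\cup S$.

By Lemma \ref{apolar} we have $(I_S)_t\subseteq(I_Z)_t$, so $Z\subseteq V$. Suppose that $x\in S\setminus C$ is not in $Z_{red}$. By Lemma \ref{plateau}(ii), some $f\in R_d$ vanishes on $V\setminus\{x\}$ and not at $x$. It vanishes on $Z$, so $\lambda(f)=0$. On the other hand $\lambda$ is a combination of the evaluations at the points of $S$, and all coefficients are non-zero because $S$ is minimal. So $\lambda(f)\ne0$. This contradiction proves (i).

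We have $t+2-e\ge d-s-2\delta$. Hence (ii) follows from Lemma \ref{plateau}(iii), \eqref{big} and Lemma \ref{points}(i). The lower bound in (iii) follows from Lemma \ref{count}.

Finally $\nu_d(S)$ is linearly independent, so $\sharp(S\cap C)\le h_C(d)\le e(d+1)$. By (i), $\sharp(S\setminus C)\le s$. This gives the upper bound in (iii).
\end{proof}

\subsection{Schemes on a plane curve}

The next proposition shows that the rank can grow with one slope over a range of degrees and with a larger slope afterwards. The length of the first range is governed by the number of rational points of a curve.

\begin{proposition}\label{plane}
Let $\Gamma\subset\PP^2$ be an irreducible curve of degree $e$, defined over $K$, with $\Gamma(K)$ finite. Let $p$ be a smooth $K$-point of $\Gamma$. Set $s:=e^2+1$ and let $Z$ be the divisor $sp$ on $\Gamma$. For every $d\ge s-1$ there is a $K$-point $P_d\in\sigma_s(X_{2,d})$ evinced by $Z$, and
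\begin{itemize}
\item[(i)] $r_K(P_d)\le ed+1$ whenever $ed<\sharp(\Gamma(K))$;
\item[(ii)] $\liminf_{d\to\infty}r_K(P_d)/d\ge e+1$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $x_0(p)\ne0$. Let $\tau$ be a local parameter of $\Gamma$ at $p$, defined over $K$. Let $P_d$ be the linear form that sends $f\in R_d$ to the coefficient of $\tau^{s-1}$ in the expansion of $f/x_0^d$. Since $R_d$ maps onto $H^0(\OO_Z(d))$, the scheme $Z$ evinces $P_d$. Since $Z$ is a limit of sets of $s$ points of $\Gamma$, we have $P_d\in\sigma_s(X_{2,d})$.

The images of any $ed+1$ points of $\Gamma$ span $\langle\nu_d(\Gamma)\rangle$, which contains $P_d$. This gives (i).

For large $d$, let $C$ be the curve given by Proposition \ref{structure} for $P_d$, and set $\delta:=\delta_K(Z)$. The scheme $Z$ is connected and not reduced, so $Z\subset C$. Suppose $\deg(C)\le e$. Since $\deg(Z)>e^2$, B\'ezout's theorem shows that $\Gamma$ is a component of $C$. Then $\sharp(\Gamma(K))\ge d-s-2\delta$, which fails for large $d$. Hence $\deg(C)\ge e+1$ for large $d$, and $r_K(P_d)\ge(e+1)(d-s-2\delta)$. This gives (ii).
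\end{proof}

\subsection{Varieties of positive dimension}

Let $Y\subset\PP^m$ be geometrically integral of dimension $j\ge1$ and defined over $K$. Set $u:=\lfloor d/2\rfloor$. We call $P\in\langle\nu_d(Y)\rangle$ \emph{non-degenerate} if the pairing
\[
(R/I_Y)_u\times(R/I_Y)_{d-u}\to\Kb,\qquad(f,g)\mapsto\lambda(fg),
\]
has no kernel on the left. This is an open condition.

It is satisfied by the sum of the evaluations at $h_Y(u)$ points of $Y$ that impose independent conditions on $R_u$, because such points also impose independent conditions on $R_{d-u}$. As $K$ is infinite, non-degenerate $K$-points exist.

If $P$ is non-degenerate and $P\in\langle\nu_d(S)\rangle$, then $(I_S)_u\subseteq(I_Y)_u$. Since $I_Y$ is prime,
\begin{equation}\label{SY}
(I_S)_v\subseteq(I_Y)_v\quad\text{for all }v\le u .
\end{equation}

\begin{proposition}\label{notdense}
Suppose that a form $g$ of degree $N\le u$ vanishes on $Y(K)$ and not on $Y$. Then every non-degenerate $K$-point $P$ of $\langle\nu_d(Y)\rangle$ satisfies
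\[
r_K(P)\ge\binom{u-N+j+1}{j+1}.
\]
\end{proposition}

\begin{proof}
Note that $j<m$, since $\PP^m(K)$ is dense in $\PP^m$. Let $S$ compute $r_K(P)$ and set $S':=S\setminus Y$. If a form $f$ of degree at most $u-N$ vanishes on $S'$, then $fg$ vanishes on $S$. By \eqref{SY}, $f$ vanishes on $Y$.

Choose a linear projection $\pi$ to $\PP^{j+1}$ whose center misses $Y$ and the cones over $Y$ with vertex in $S'$. This is possible because the center has dimension $m-j-2$ and these cones have dimension $j+1$. Then $\pi(Y)$ is an irreducible hypersurface $\{q=0\}$, and it misses $\pi(S')$.

Suppose that a non-zero form of degree $u-N$ on $\PP^{j+1}$ vanishes on $\pi(S')$. Divide it by the highest power of $q$ that divides it, and pull the quotient back to $\PP^m$. The result vanishes on $S'$ and not on $Y$, contrary to the first paragraph. So $\sharp(S')$ is at least the dimension of the space of forms of degree $u-N$ on $\PP^{j+1}$.
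\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Suppose that $Y(K)$ is dense. Then its image spans $\langle\nu_d(Y)\rangle$, so $\rho_d\le h_Y(d)$. If $S$ computes the rank of a non-degenerate $K$-point, then \eqref{SY} gives $\sharp(S)\ge h_S(u)\ge h_Y(u)$. Hence $\rho_d=\Theta(d^{\,j})$.

Suppose that $Y(K)$ is not dense. The lower bound is Proposition \ref{notdense}. For the upper bound, project $Y$ birationally over $K$ onto a hypersurface $Y'\subset\PP^{j+1}$. The inverse map is given by $m+1$ forms over $K$ that do not all vanish on $Y'$. They define a rational map $\PP^{j+1}\dashrightarrow\PP^m$. The closure $W$ of its image contains $Y$, has dimension at most $j+1$ and has dense $K$-points. So $\rho_d\le h_W(d)=O(d^{\,j+1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hasse}]
Let $Y$ be the smooth quartic $x_0^4+x_1^4=x_2^4$, and let $P$ be a non-degenerate $\mathbb{Q}$-point of $\langle\nu_d(Y)\rangle$. The curve $Y$ has a rational point, so it has infinitely many points over every large field. Over such a field the rank of $P$ is at most $h_Y(d)=4d-2$.

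Over a number field $K$ the set $Y(K)$ is finite by \cite{f}. Apply Proposition \ref{notdense} with $g$ a product of $N=\sharp(Y(K))$ linear forms. For $d\ge2N$ we get
\[
r_K(P)\ge\binom{\lfloor d/2\rfloor-N+2}{2}=\frac{d^2}{8}-O_K(d). \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
Whenever $d\ge(\delta+2)(s+2\delta)$, we fix a set $S$ computing $r_K(P)$ and let $C$ and $e=\deg(C)$ be as in Proposition \ref{structure}.

\quad\textbf{(I) Part (a).} The bound on $\delta$ is Proposition \ref{exist}. Proposition \ref{structure} gives \eqref{bounds} and $e\le\delta$. Every reduced curve is $\Kb$-dense and $Z\subseteq C\cup S$, so $e\ge\delta_{\Kb}(Z)$. For the same reason,
\begin{equation}\label{key}
\text{if $C$ is $K$-dense, then $e=\delta$.}
\end{equation}

\quad\textbf{(II) Part (b).} Each component of $C$ is defined over $K$ and has a smooth $K$-point. If $K$ is large, then $C$ is $K$-dense and \eqref{key} applies.

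\quad\textbf{(III) Part (c).} The implication (ii)$\Rightarrow$(iii) is clear.

\quad (III1) We prove (i)$\Rightarrow$(ii). Set $D:=s4^{s-1}$, so that $e\le\delta\le D$. Let $N$ be the maximum of the numbers $N(K,g)$ for $g\le D^2$, and set
\[
d_1:=(D+2)(s+2D)+N .
\]
Assume $d\ge d_1$. Each component of $C$ then has at least $d-s-2D>N+D^2$ points over $K$. By Lemma \ref{points}(ii), its normalization has genus at most $D^2$ and more than $N$ points over $K$, hence infinitely many. So $C$ is $K$-dense and $e=\delta$. Now \eqref{bounds} gives
\[
|r_K(P)-\delta d|\le D(s+2D)+s .
\]
If $d<d_1$, then $\delta d$ and $r_K(P)$ are both at most $Dd_1+s$, by Proposition \ref{upper}. This proves (ii).

\quad (III2) We prove (iii)$\Rightarrow$(i). A curve of genus $0$ with a $K$-point has infinitely many, so we fix $g\ge1$. In this step we set $e:=2g+1$ and $s:=e^2+1$. Let $c$ be the constant of (iii) for this $s$, and fix an integer $d_0\ge\max\{2s-1,\,c+2\}$. We claim that we may take
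\[
N(K,g)=ed_0+e^2 .
\]

Suppose that a curve of genus $g$ has finitely many $K$-points, and more than $ed_0+e^2$ of them. Embed it by $2g+1$ times one of these points, and project it birationally over $K$ onto a plane curve $\Gamma$ of degree $e$. By Lemma \ref{points}, the set $\Gamma(K)$ is finite, has more than $ed_0>e^2$ elements, and contains a smooth point.

Take $Z$ and $P_d$ as in Proposition \ref{plane}. Part (ii) of that proposition gives $\varepsilon(Z)\ge e+1$. Part (i), applied with $d=d_0$, then gives
\[
(e+1)d_0-c\le r_K(P_{d_0})\le ed_0+1 .
\]
So $d_0\le c+1$, a contradiction.

\quad\textbf{(IV) Part (d).} We return to the notation of (I). Let $K$ be a number field. By \cite{me}, there is $N$ such that the torsion subgroup of every elliptic curve over $K$ has at most $N$ elements.

Assume $\delta\le4$ and $d\ge6(s+8)+N$, and suppose $e<\delta$. By \eqref{key}, some component $\Gamma$ of $C$ has finitely many $K$-points. It has degree at most $3$ and a smooth $K$-point, so its normalization is an elliptic curve with finitely many $K$-points. By Lemma \ref{points}(ii), $\sharp(\Gamma(K))\le N+9$. But $\Gamma$ contains at least $d-s-8>N+9$ points of $S$, a contradiction.

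Hence $e=\delta$, and \eqref{bounds} gives the estimate. The remaining values of $d$ are handled by Proposition \ref{upper}, as in (III1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
By Lemma \ref{scheme}, each $K$-point of $\sigma_s(X_{m,d})$ is evinced by a scheme $Z$ of degree at most $s$ defined over $K$. We have $\delta_K(Z)\le D:=s4^{s-1}$. If $d\ge(D+2)(s+2D)$, then Theorem \ref{main}(a) places the rank within $D(s+2D)+s$ of one of the numbers $0,d,\dots,Dd$. For smaller $d$ the rank is bounded in terms of $s$ by Proposition \ref{upper}.
\end{proof}

\begin{remark}
Step (III2) can be applied directly to smooth plane curves of degree $e$. So condition (iii) for $s=10$ already implies that the torsion of the elliptic curves of rank $0$ over a number field $K$ is uniformly bounded. For $s=17$ it implies the uniformity conjecture for smooth plane quartics over $K$.
\end{remark}

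\end{document}
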